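\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\VV}{\mathcal V}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak h}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{2nd-order symmetric Lorentzian manifolds:\\
a short proof of the characterization theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Senovilla proved that a simply connected Lorentzian manifold with
$\nabla\nabla R=0$ is locally symmetric or carries a parallel null vector
field. A short proof, valid in every dimension, is given. It uses only the
Ricci and Bianchi identities and linear algebra, and it locates the null
vector as the normal to the kernel of $X\mapsto\nabla_XR$. A separate argument
extends the theorem to derivatives of any order.
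\end{abstract}

\noindent Keywords: 2-symmetric spacetimes, parallel null vector fields,
Bianchi identity.

\noindent MSC: 53B30, 53C50

\section{Introduction}

This paper gives an elementary proof of the basic theorem on
\emph{2-symmetric} Lorentzian manifolds $(\VV,g)$, those whose Riemann tensor
obeys
\begin{equation}\label{DDR}
\nabla_\mu\nabla_\nu R^\alpha{}_{\beta\gamma\delta}=0 .
\end{equation}
For a positive definite metric, (\ref{DDR}) forces local symmetry,
$\nabla R=0$ \cite{NO,Ta}. Certain plane waves show that this fails in
Lorentzian signature. Senovilla \cite[theorem 4.2]{S} proved that every simply
connected exception has a parallel null vector field, and so belongs to
Brinkmann's class \cite{Br}. The exceptions were later classified on this
basis \cite{AG,BSS}.

I know of three earlier approaches to the theorem in general dimension:
\begin{itemize}
\item The original proof \cite{S} studies parallel symmetric tensors through
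their Segre types, and deduces that a list of curvature concomitants vanishes.
It then controls the derivative of the Ricci tensor with superenergy tensors,
and ends with a separate analysis of the Ricci-flat case.
\item Alekseevsky and Galaev \cite[section 3.3]{AG} sketch a second proof. It
relies on the list of Lorentzian holonomy algebras, on the spaces of curvature
derivatives attached to them, and on Walker coordinates adapted to the
holonomy. Galaev \cite{G} extended this method to $\nabla^3R=0$.
\item Greenwood and Leistner \cite[theorem 4.2]{GL} allow metric connections
with torsion. They assume dimension at least four and indecomposable,
non-irreducible holonomy, and they use the structure of such holonomy algebras.
\end{itemize}

The proof below needs none of these tools. It involves no decomposition of the
manifold or of the curvature tensor. Its new step is lemma \ref{key}: where
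$\nabla R\neq0$, the vectors $X$ with $\nabla_XR=0$ form a null hyperplane.

Two ingredients come from \cite{S}, and both are proved again here. They are
the quadratic identity of lemma \ref{identity}, which is part of
\cite[lemma 2.3]{S}, and the tensor (\ref{T}) that fixes the scale of the null
vector. The closest precedents of section \ref{lor} are
\cite[lemmas 4.1 and 4.2]{S}. There the same identity leads to the normal form
(\ref{form}) for Ricci-flat metrics, with the help of the concomitants already
shown to vanish. The point of this paper is that the identity suffices by
itself.

The whole proof is contained in sections \ref{ident}--\ref{main}.
Section \ref{higher} is an independent supplement, which does use holonomy and
proves conjecture 1 of \cite{S}.

Throughout, $n=\dim\VV$, Lorentzian signature is $(-,+,\dots,+)$, domains are
open and connected, and null vectors are non-zero. I write
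$R(U,W,Y,Z)=g(R(U,W)Y,Z)$, and
\[
S=\nabla R,\qquad S_X=\nabla_XR ,
\]
so that (\ref{DDR}) says that $S$ is parallel. Each $S_X$ has the algebraic
symmetries of $R$, and the second Bianchi identity can be written as
\begin{equation}\label{bianchi}
S_X(U,W,Y,Z)+S_Y(U,W,Z,X)+S_Z(U,W,X,Y)=0 .
\end{equation}
Vectors and 1-forms are identified by means of $g$, and
$a\wedge b=a\otimes b-b\otimes a$.

\section{An identity in 2-symmetric semi-Riemannian manifolds}
\label{ident}

At each point $p$, consider the subspaces
\[
K=\{X\in T_p\VV:\ S_X=0\},\qquad N=K^\perp .
\]
Thus $\dim K+\dim N=n$, and $S$ vanishes at $p$ if and only if $N=0$.

\begin{lemma}\label{identity}
In a 2-symmetric manifold of any signature, $S_X(U,W)X\in K$ for all
$X,U,W\in T_p\VV$. Equivalently,
\begin{equation}\label{basic}
S_X(U,W,X,u)=0\qquad\text{for all } u\in N .
\end{equation}
\end{lemma}

\begin{proof}
Let endomorphisms act on covariant tensors in the usual way,
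$(A\cdot P)(X_1,\dots,X_q)=-\sum_iP(X_1,\dots,AX_i,\dots,X_q)$. Both $R$ and
$S$ have zero second covariant derivative, so the Ricci identity gives
$R(U,W)\cdot R=0$ and $R(U,W)\cdot S=0$ at every point.

Identify the tangent spaces along the geodesic $t\mapsto\exp_p(tX)$ by
parallel transport. Then $S$ is constant, and so the curvature at parameter
$t$ is $R+tS_X$. With $A=S_X(U,W)$, the two identities become
\[
\bigl(R(U,W)+tA\bigr)\cdot(R+tS_X)=0,\qquad \bigl(R(U,W)+tA\bigr)\cdot S=0 .
\]
The coefficient of $t^2$ in the first gives $A\cdot S_X=0$, and that of $t$ in
the second gives $A\cdot S=0$. Therefore
$S_{AX}=A\cdot S_X-(A\cdot S)_X=0$.
\end{proof}

\section{Lorentzian 2-symmetry}
\label{lor}

This section is linear algebra at a single point. Recall that a
\emph{totally null} subspace, one on which $g$ vanishes identically, is zero
in Riemannian signature and has dimension at most one in Lorentzian signature.

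\begin{lemma}\label{key}
In a 2-symmetric Riemannian or Lorentzian manifold, $N\subset K$. Hence $S=0$
in the Riemannian case. In the Lorentzian case, $N$ is a null line wherever
$S\neq0$.
\end{lemma}

\begin{proof}
Fix $u\in N$ and vectors $U,W$, and define the 2-forms
$\omega_X(Y,Z)=S_X(U,W,Y,Z)$. Polarizing (\ref{basic}) in $X$ gives
$\omega_X(Y,u)=-\omega_Y(X,u)=\omega_Y(u,X)$. By (\ref{bianchi}), for all
$X$ and $Y$,
\begin{equation}\label{two}
\omega_u(X,Y)=-\omega_X(Y,u)-\omega_Y(u,X)=2\,\omega_X(u,Y).
\end{equation}
If $X\in K$, the right-hand side is zero. If $X\in N$, then (\ref{two}) also
holds with $u$ and $X$ exchanged, so that $\omega_u(X,Y)=4\,\omega_u(X,Y)$,
and again $\omega_u(X,Y)=0$.

Thus $K+N$ lies in the kernel of $\omega_u$. The codimension of $K+N$ equals
$\dim(K\cap N)$, which is at most one because $K\cap N$ is totally null. A
2-form whose kernel contains a hyperplane is zero, so $\omega_u=0$. As $U$ and
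$W$ were arbitrary, $u\in K$. Hence $N=K\cap N$ is totally null, and the
remaining assertions follow.
\end{proof}

\begin{lemma}\label{normal}
At a point of a 2-symmetric Lorentzian manifold where $S\neq0$, there are a
null vector $k$, orthonormal spacelike vectors $e_1,\dots,e_{n-2}$ orthogonal
to $k$, and numbers $B_{ij}$, not all zero, such that
\begin{equation}\label{form}
S=\sum_{i,j}B_{ij}\;k\otimes(k\wedge e_i)\otimes(k\wedge e_j).
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ span $N$. Take a null vector $\ell$ with $g(k,\ell)=1$ and an
orthonormal basis $\{e_i\}$ of $\{k,\ell\}^\perp$. All vectors of the basis
$\{\ell,k,e_i\}$ except $\ell$ lie in $K=k^\perp$.

Consider a non-zero component $S_X(U,W,Y,Z)$ in this basis. By the definition
of $K$, $X=\ell$. By (\ref{bianchi}), $Y$ and $Z$ are not both in $K$. By
(\ref{basic}), $\{Y,Z\}\neq\{\ell,k\}$. So $\{Y,Z\}=\{\ell,e_j\}$ for some
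$j$, and by pair symmetry $\{U,W\}=\{\ell,e_i\}$ for some $i$. This is
(\ref{form}) with $B_{ij}=S_\ell(\ell,e_i,\ell,e_j)$.
\end{proof}

\section{Main results}
\label{main}

It only remains to choose the scale of $k$.

\begin{theorem}[{\cite[theorem 4.2]{S}}]\label{nullorsym}
A simply connected domain $D$ of an $n$-dimensional 2-symmetric Lorentzian
manifold is locally symmetric or carries a parallel null vector field.
\end{theorem}

\begin{proof}
Suppose that $D$ is not locally symmetric. Then $S$, being parallel, vanishes
nowhere on $D$. Since
$(k\wedge e_i)_{\lambda\rho}(k\wedge e_j)_\mu{}^\rho=\delta_{ij}k_\lambda k_\mu$,
formula (\ref{form}) gives, at each point,
\begin{equation}\label{T}
T_{\alpha\beta\lambda\mu\tau\nu}:=
S_{\alpha\lambda\rho\tau\sigma}\,S_{\beta\mu}{}^\rho{}_\nu{}^\sigma
=\Bigl(\sum_{i,j}B_{ij}^2\Bigr)\,k_\alpha k_\beta k_\lambda k_\mu k_\tau k_\nu ,
\end{equation}
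with a positive coefficient. Since $D$ is simply connected, it can be time
oriented. At each $p\in D$ there is then exactly one future-directed null
vector $\xi_p$ with $T_p=\xi_p^{\otimes6}$. Parallel transport along any curve
from $p$ to $q$ preserves $T$ and the time orientation, so it takes $\xi_p$ to
$\xi_q$. Hence $\xi$ is a smooth parallel null vector field.
\end{proof}

The product form of the result, \cite[theorem 4.3]{S}, follows at once.

\begin{theorem}\label{classi}
Write a simply connected domain of a 2-symmetric Lorentzian manifold in any
way as the direct product of one Lorentzian factor and some Riemannian factors,
possibly flat and possibly none. Then every Riemannian factor is locally
symmetric. The Lorentzian factor is locally symmetric, and then so is the
product, or it has a parallel null vector field.
\end{theorem}

\begin{proof}
Each factor is simply connected and 2-symmetric. Apply lemma \ref{key} to the
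Riemannian factors and theorem \ref{nullorsym} to the Lorentzian one. If the
latter is a timelike line, it is flat.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Simple connectedness served only to provide a time orientation.
Theorem \ref{nullorsym} therefore holds on every time orientable domain.
\item In any signature, the proof of lemma \ref{key} gives $N\subset K$
whenever $\dim(K\cap N)\leq1$. In particular, $K\cap N=0$ implies $S=0$. So
every connected 2-symmetric semi-Riemannian manifold that is not locally
symmetric has a non-zero parallel totally null distribution, namely $K\cap N$.
\end{enumerate}

\section{Higher orders and open problems}
\label{higher}

Conjecture 1 of \cite{S} states that theorem \ref{nullorsym} remains true when
(\ref{DDR}) is replaced by $\nabla^rR=0$. Galaev \cite{G} proved this for
$r=3$. I have found no proof for $r\geq4$ in the literature; see \cite{S2} for
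a survey. The argument below combines the classical use of homothetic vector
fields (\cite{NO,Ta}, \cite[section 2.3]{S}) with the boost element of the
holonomy algebra used in \cite{AG,G}.

Call a subalgebra $\h\subset\so(V)$ \emph{indecomposable} if it preserves no
non-degenerate subspace other than $0$ and $V$. Two published results are
needed.
\begin{itemize}
\item An orthogonal splitting of the tangent bundle into parallel
non-degenerate distributions comes locally from a direct product \cite{Wu}.
\item Let $V$ be Lorentzian with $\dim V\geq2$, and let
$\h\subset\so(V)=\Lambda^2V$ be indecomposable and annihilate no null vector.
Then either $\h=\so(V)$, or there are null vectors $k,\ell$ with $g(k,\ell)=1$
such that $\h$ contains $k\wedge E$ and an element $k\wedge\ell+a$, where
$E=\{k,\ell\}^\perp\neq0$ and $a\in\so(E)$. See \cite{DO} for irreducible
$\h$. The remaining algebras are types 1 and 3 of \cite{BI}.
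\end{itemize}

\begin{lemma}\label{full}
For $\h$ as in the second item, every tensor $P$ annihilated by $\h$ is
annihilated by $\so(V)$.
\end{lemma}

\begin{proof}
Assume $\h\neq\so(V)$. On tensors, $b=k\wedge\ell$ is diagonalizable with real
eigenvalues, while $a$ commutes with $b$ and has imaginary eigenvalues. So
$(b+a)\cdot P=0$ implies $b\cdot P=0$. For each unit $e\in E$, the elements
$k\wedge e$, $b$, $\ell\wedge e$ span a copy of $\mathfrak{sl}(2,\mathbb R)$,
for which $P$ is a highest weight vector of weight zero. Hence
$(\ell\wedge e)\cdot P=0$. Finally, $k\wedge E$ and $\ell\wedge E$ generate
$\so(V)$.
\end{proof}

\begin{theorem}\label{allorders}
A simply connected Lorentzian domain $D$ on which $\nabla^{m+1}R=0$ for some
$m\geq1$ is locally symmetric or carries a parallel null vector field.
\end{theorem}

\begin{proof}
Assume that there is no parallel null vector field. By induction on $m$ it is
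enough to show that $\nabla^mR=0$ at an arbitrary $p\in D$. Let $\h$ be the
holonomy algebra of $D$ at $p$. Since $D$ is simply connected, the tensors
annihilated by $\h$ extend to parallel fields. In particular, $\h$ annihilates
no null vector.

Split $T_pD$ orthogonally into non-degenerate invariant subspaces on which
$\h$ acts indecomposably. Near $p$ the metric is the corresponding product, so
the factors can be treated one at a time. Work on one factor, with tangent
space $V$ at $p$, and suppose that its parallel covariant tensor
$P=\nabla^mR$ is not zero. Then $\dim V\geq2$, and $\h$ annihilates $P$ at $p$.

If $V$ is positive definite, put $P'=P$. If $V$ is Lorentzian, let $P'$ be the
image of $P$ at $p$ under the reflection along a timelike vector of $V$. In
this case $P$ is $\so(V)$-invariant by lemma \ref{full}, and hence so is $P'$.
In both cases $P'$ extends to a parallel field. Its full contraction with $P$
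is positive, being the sum of the squares of the components of $P$ in an
adapted orthonormal basis.

Define $v^\alpha=P'^{\alpha I}(\nabla^{m-1}R)_I$, where $I$ stands for $m+3$
indices. The endomorphism $\nabla_\beta v^\alpha=P'^{\alpha I}P_{\beta I}$ is
parallel, is $\h$-invariant at $p$, and has positive trace. Its symmetric part
is a multiple of the identity. In the definite case this holds because its
eigenspaces are invariant, and in the Lorentzian case it follows from
lemma \ref{full}. Thus $\nabla v=c\,\mathrm{Id}+F$, with $c>0$ constant and
$F$ skew.

It follows that $\mathcal L_vg=2cg$. The local flow of $v$ therefore preserves
$\nabla$ and the $(1,3)$ curvature tensor, whence $\mathcal L_vP=2cP$. On the
other hand, $P$ is parallel and has $m+4$ indices, so
$\mathcal L_vP=-(\nabla v)\cdot P=(m+4)cP-F\cdot P$. Consequently
\[
F\cdot P=(m+2)\,c\,P .
\]
The left-hand side is zero in the Lorentzian case and orthogonal to $P$ in the
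definite case. Either way $P=0$, a contradiction.
\end{proof}

Two questions are not settled here. The first is whether $N$ must be totally
null in a 2-symmetric manifold of arbitrary signature, since the proof of
lemma \ref{key} stops when $\dim(K\cap N)\geq2$. The second is to find all
Brinkmann metrics with $\nabla^rR=0$ for $r\geq4$. By theorem \ref{allorders},
this is what remains of the local Lorentzian classification.

\end{document}
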